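\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\cal O}}
\def\st{{\rm st}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\ep{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\title{\sc Stringy Libgober--Wood identities and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n$-dimensional projective variety with log-terminal singularities. Batyrev's stringy version of the Libgober--Wood identity computes the second derivative of $E_\st(X;u,1)$ at $u=1$.

We show that this identity is the case $N=1$ of an infinite series of identities, the $N$-th of which concerns the Laurent expansions at the primitive $N$-th roots of unity. For Gorenstein varieties of dimension $n\geq 3$ we prove that all poles of $E_\st(X;u,1)$ have order at most $n-2$, and that our series is complete: together with this bound and Poincar\'e duality, it determines the linear span of the functions $E_\st(X;u,1)$.
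\end{abstract}

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$ with at worst log-terminal singularities, and let $E_\st(X;u,v)$ be its stringy $E$-function. For smooth $X$ this is the polynomial
\[ E(X;u,v)=\sum_{p,q}(-1)^{p+q}h^{p,q}(X)u^pv^q. \]
The following formula is due to Libgober and Wood \cite{LW} in the smooth case and to Batyrev \cite{B2} in general. The numbers $e_\st(X)$ and $c_\st^{1,n-1}(X)$ are the stringy versions of $c_n$ and $c_1c_{n-1}$ (see \ref{def-e}).

\begin{theo}\label{bat}
\[ \frac{d^2}{du^2}E_\st(X;u,1)|_{u=1}=\frac{3n^2-5n}{12}\,e_\st(X)+\frac16\,c_\st^{1,n-1}(X). \]
\end{theo}

The last term is now understood as the product of $c_1(X)$ with a stringy Chern class in the sense of \cite{A,FLNU}. Batyrev and Schaller \cite{BS} developed this point of view and derived combinatorial identities from the toric case. An orbifold form is discussed by Jiang and Tseng \cite{JT}. These versions of \ref{bat} all concern the point $u=1$.

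For singular $X$, however, $E_\st(X;u,1)$ can have poles at other roots of unity. Let $r$ be the index of $X$, that is, the least positive integer for which $rK_X$ is Cartier. Then
\[ F_X:=\frac{E_\st(X;u,1)}{(1-u)^n} \]
is a rational function of $t=u^{1/r}$. For a root of unity $\xi$ we substitute $t=\xi e^{-\ep/r}$ and write
\begin{equation}\label{exp}
F_X=\lambda_0(\xi)\ep^{-n}+\lambda_1(\xi)\ep^{1-n}+\lambda_2(\xi)\ep^{2-n}+\cdots .
\end{equation}
One has $\lambda_0(1)=e_\st(X)$ and $\lambda_1(1)=0$, and Theorem \ref{bat} says exactly that $\lambda_2(1)=c_\st^{1,n-1}(X)/12$.

Our first aim is to prove, for $n\geq3$ and every $N$ coprime to $r$, the identity
\begin{equation}\label{main-id}
\sum_{\xi\ {\rm of\ order}\ N}\lambda_2(\xi)=
\begin{cases}\frac1{12}\,c_\st^{1,n-1}(X)&\text{if } N=1,\\ 0&\text{if } N>1,\end{cases}
\end{equation}
together with the equalities $\lambda_0(\xi)=\lambda_1(\xi)=0$ for $N>1$ (Theorem \ref{main}). For Gorenstein varieties this covers all $N$. If $N$ and $r$ have a common factor, then (\ref{main-id}) can fail, and we prove a version with additional twisted terms.

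\begin{rem}
{\rm Let $X$ be a threefold whose only singularity is $z_1^2+z_2^2+z_3^2+z_4^3=0$. Up to a polynomial, $E_\st(X;u,1)$ equals $(u^2+u^5)/(1+u+u^2+u^3+u^4)$. One finds $\lambda_2(e^{\pm2\pi i/5})=-5^{-3/2}$ and $\lambda_2(e^{\pm4\pi i/5})=5^{-3/2}$.}
\end{rem}

Our second aim is to show that no further identities exist in the Gorenstein case. By Theorem \ref{complete}, for $n\geq3$ the $\Q$-span of the functions $F_X$ is described by Poincar\'e duality, the above restrictions on the poles, and (\ref{main-id}). For smooth varieties, the linear relations among Hodge and Chern numbers were determined by Kotschick and Schreieder \cite{KS}.

The proof of (\ref{main-id}) is suggested by the elliptic genus of singular varieties of Borisov and Libgober \cite{BL}, and by Hirzebruch's computation of the elliptic genus of level $N$ at the cusps \cite[Appendix III]{HBJ}. We attach a class to each point of order $N$ in $(\Q/\Z)^2$. These classes satisfy a relation because $SL_2(\Z)$ has no modular forms of weight two. Some of them compute the expansions (\ref{exp}). The others are removed by a vanishing theorem, which we prove with the minimal model program.

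\section{Stringy $E$-functions}

We fix a projective resolution $\rho:Y\to X$ whose exceptional locus is a simple normal crossing divisor $D=\sum_{i\in I}D_i$. Write $K_Y=\rho^*K_X+\sum a_iD_i$ and put
\[ b_i:=a_i+1>0,\qquad m_i:=rb_i\in\Z,\qquad B:=\sum_{i\in I}b_iD_i . \]
Thus $K_Y+D=\rho^*K_X+B$. For $J\subset I$ let $D_J:=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$.

\begin{dfn}\label{def-e}
{\rm (\cite{B1,B2}) The {\bf stringy $E$-function} of $X$ is
\[ E_\st(X;u,v):=\sum_{J\subset I}E(D_J;u,v)\prod_{j\in J}\left(\frac{uv-1}{(uv)^{b_j}-1}-1\right). \]
With $c_1(X):=-K_X$, one also sets
\begin{align*}
e_\st(X)&:=\sum_{J\subset I}c_{n-|J|}(D_J)\prod_{j\in J}\left(\frac1{b_j}-1\right),\\
c_\st^{1,n-1}(X)&:=\sum_{J\subset I}\rho^*c_1(X)\,c_{n-|J|-1}(D_J)\prod_{j\in J}\left(\frac1{b_j}-1\right).
\end{align*}}
\end{dfn}

We use two results of Batyrev \cite[Theorems 3.4 and 3.7]{B1}.

\begin{theo}\label{dual}
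The function $E_\st(X;u,v)$ is independent of $\rho$, and it satisfies $E_\st(X;u,v)=(uv)^nE_\st(X;u^{-1},v^{-1})$.
\end{theo}

By definition,
\begin{equation}\label{FX}
F_X=\sum_{J\subset I}\frac{E(D_J;u,1)}{(1-u)^{n-|J|}}\prod_{j\in J}\left(\frac1{1-u^{b_j}}-\frac1{1-u}\right),
\end{equation}
where $u=t^r$ and $u^{b_j}=t^{m_j}$. So the poles of $F_X\in\Q(t)$ are roots of unity and have order at most $n$, which justifies (\ref{exp}). The number $\lambda_k(\xi)$ lies in $\Q(\xi)$, and conjugate roots give conjugate numbers. By \ref{dual},
\begin{equation}\label{parity}
F_X(t^{-1})=(-1)^nF_X(t),\qquad \lambda_k(\xi^{-1})=(-1)^k\lambda_k(\xi).
\end{equation}

\section{The classes $\Phi_P$}

We write points of $(\Q/\Z)^2$ as $P=(x,y)$ with $0\leq x<1$, and we put $\xi=e^{2\pi iy}$. The set of points of exact order $N$ is denoted by ${\cal P}_N$.

\begin{dfn}
{\rm Define a power series in $\alpha$, with coefficients in $\C((\ep))$ and constant term $1$, by
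\[ \Psi_P(\alpha,\ep):=\frac{\alpha}{1-e^{-\alpha}}\cdot
\begin{cases}\dfrac{1-\xi e^{-\ep-\alpha}}{1-\xi e^{-\ep}}&\text{if } x=0,\\[2mm] e^{-x\alpha}&\text{if } x\neq0.\end{cases} \]
If $\gamma_1,\dots,\gamma_n$ are the Chern roots of $Y$, we set
\[ \Phi_P:=\prod_{k=1}^n\Psi_{rP}(\gamma_k,\ep)\prod_{i\in I}\frac{\Psi_{m_iP}(D_i,b_i\ep)}{\Psi_{rP}(D_i,\ep)}\ \in\ A^*(Y)\otimes\C((\ep)). \]
We give degree $k$ to cycles of codimension $k$ and degree $1$ to $\ep$. The part of $\Phi_P$ of degree $k$ is denoted by $\Phi_P^{[k]}$, and the number $\lambda_k(P)$ is defined by
\[ \int_Y\Phi_P^{[k]}=\lambda_k(P)\,\ep^{k-n}. \]}
\end{dfn}

The next statement is the known product formula for the stringy $\chi_y$-genus \cite{BL,BSY}.

\begin{prop}\label{hrr}
If $P=(0,y)$, then $\lambda_k(P)=\lambda_k(\xi)$ for all $k$.
\end{prop}

\begin{proof}
Put $\psi_u(\alpha):=\alpha\left(\frac1{1-e^{-\alpha}}+\frac1{1-u}-1\right)$. For $t=\xi e^{-\ep/r}$ we have $\Psi_{rP}(\alpha,\ep)=\psi_u(\alpha)$ and $\Psi_{m_iP}(\alpha,b_i\ep)=\psi_{u^{b_i}}(\alpha)$. The Hirzebruch--Riemann--Roch theorem and adjunction give
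\[ \frac{E(D_J;u,1)}{(1-u)^{n-|J|}}=\int_Y\prod_k\psi_u(\gamma_k)\prod_{j\in J}\frac{D_j}{\psi_u(D_j)}. \]
We insert this in (\ref{FX}) and use
\[ 1+\frac{D_j}{\psi_u(D_j)}\left(\frac1{1-u^{b_j}}-\frac1{1-u}\right)=\frac{\psi_{u^{b_j}}(D_j)}{\psi_u(D_j)}. \]
The result is $F_X=\int_Y\Phi_P$.
\end{proof}

Put $\omega(\xi):=\xi/(1-\xi)^2$. We define functions $g_1,g_2$ on $(\Q/\Z)^2$ by $g_1(0)=g_2(0)=0$ and, for $P\neq0$, by
\[ g_1(P):=\begin{cases}\dfrac{1+\xi}{2(1-\xi)}&\text{if }x=0,\\[2mm] \frac12-x&\text{if }x\neq0,\end{cases}
\qquad
g_2(P):=\begin{cases}\frac1{12}+\omega(\xi)&\text{if }x=0,\\[1mm] \frac1{12}&\text{if }x\neq0.\end{cases} \]

\begin{prop}\label{sums}
For all integers $a,b$ and all $N\geq1$ one has
\[ \sum_{P\in{\cal P}_N}g_2(aP)=0,\qquad \sum_{P\in{\cal P}_N}g_1(aP)\,g_1(bP)=0. \]
\end{prop}

\begin{proof}
By M\"obius inversion we may sum instead over the group $T_N$ of all points killed by $N$. Multiplication by $a$ maps $T_N$ onto some $T_M$. So the first equality follows from the classical formula
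\[ \sum_{\xi^M=1,\ \xi\neq1}\omega(\xi)=-\frac{M^2-1}{12}. \]

For the second one we use Hecke's Eisenstein series of weight one (see \cite[\S4.8]{DS}). Let $\zeta_\tau$ be the Weierstrass zeta function of $\Z\tau+\Z$, with quasi-periods $\eta_\tau$ and $\eta_1$. Set $G_0:=0$ and
\[ G_P(\tau):=\zeta_\tau(x\tau+y)-x\eta_\tau-y\eta_1\qquad(P\neq0). \]
These functions are holomorphic on the upper half plane, they satisfy $G_P|_1\gamma=G_{P\gamma}$ for $\gamma\in SL_2(\Z)$, and $G_P(\tau)\to-2\pi i\,g_1(P)$ as $\tau\to i\infty$. Hence $\sum_{P\in T_N}G_{aP}G_{bP}$ is a modular form of weight two for $SL_2(\Z)$. It is therefore zero, and so is its constant term.
\end{proof}

\begin{prop}\label{low}
Fix $N\geq1$. For $P\in{\cal P}_N$ the class $\Phi_P$ has no terms of negative degree, and:

{\rm (i)} $C_N:=\Phi_P^{[0]}$ has rational coefficients and does not depend on $P$;

{\rm (ii)} $\Phi_P^{[1]}=C_NL_P$, where $L_P:=g_1(rP)(c_1(Y)-D)+\sum_ig_1(m_iP)D_i$;

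{\rm (iii)} $\displaystyle\sum_{P\in{\cal P}_N}\Phi_P^{[2]}=\frac{|{\cal P}_N|}{12}\,\ep\,\rho^*c_1(X)\,C_N$.
\end{prop}

\begin{proof}
Expanding logarithms, one finds for every $P\in(\Q/\Z)^2$
\[ \Psi_P(\alpha,\ep)=\Big(1+\frac\alpha\ep\Big)^{\delta(P)}
\exp\Big(g_1(P)\alpha-g_2(P)\Big(\frac{\alpha^2}2+\alpha\ep\Big)+\frac{\alpha\ep}{12}+\cdots\Big). \]
Here $\delta(0)=1$, $\delta(P)=0$ for $P\neq0$, and the dots stand for a power series in $\alpha,\ep$ of order at least $3$.

For $P\in{\cal P}_N$, the value $\delta(aP)$ only records whether $N$ divides $a$. This proves (i), and (ii) is read off from the linear terms. The terms $\alpha\ep/12$ of all factors of $\Phi_P$ add up to
\[ \frac{\ep}{12}\Big(c_1(Y)+\sum_i(b_i-1)D_i\Big)=\frac\ep{12}\,\rho^*c_1(X). \]
Thus
\[ \Phi_P^{[2]}=C_N\Big(\frac12L_P^2+Q_P+\frac\ep{12}\,\rho^*c_1(X)\Big), \]
where $Q_P$ is a linear combination of the numbers $g_2(rP)$ and $g_2(m_iP)$ with coefficients independent of $P$. By \ref{sums}, both $L_P^2$ and $Q_P$ sum to zero over ${\cal P}_N$.
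\end{proof}

\section{A vanishing theorem}

We need two standard tools.

\medskip
(V) {\em Kawamata--Viehweg vanishing} \cite[1-2-5, 1-2-6]{KMM}. Let $\varphi:V\to Z$ be a projective birational morphism, where $V$ is $\Q$-factorial and log-terminal, and let $G$ be an integral Weil divisor on $V$. If $(V,\Theta)$ is Kawamata log-terminal and $G-K_V-\Theta$ is $\varphi$-nef, then $R^i\varphi_*\OO_V(G)=0$ for $i>0$. The same holds if $(V,\Theta)$ is log-canonical and $G-K_V-\Theta$ is $\varphi$-ample, since one can then replace $\Theta$ by $(1-\delta)\Theta$ for small $\delta>0$.

\medskip
(M) {\em Contraction of exceptional divisors} \cite[Theorems 1.8 and 3.4]{Bi}. Let $(V,\Theta)$ be a $\Q$-factorial dlt pair, projective and birational over $X$. Suppose that $K_V+\Theta$ is $\Q$-linearly equivalent over $X$ to an effective exceptional divisor $M$. Then the $(K_V+\Theta)$-minimal model program over $X$ with scaling of an ample divisor terminates, and it contracts every component of $M$.

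\medskip
The method of following a sheaf through the steps of such a program is borrowed from \cite{HW,BK}. We write $\sim_X$ for $\Q$-linear equivalence up to the pullback of a $\Q$-Cartier divisor on $X$.

\begin{theo}\label{van}
Let $G$ be an integral divisor on $Y$ such that
\[ G\sim_X\theta\,(K_Y+D)-\Delta \]
for a rational number $0<\theta<1$ and a $\Q$-divisor $0\leq\Delta\leq D$. Then
\[ \rho_*\OO_Y(G)=\OO_X(\rho_*G),\qquad R^i\rho_*\OO_Y(G)=0\quad(i>0). \]
\end{theo}

\begin{proof}
We have $K_Y+D\sim_XB$. Since $X$ is log-terminal, $B$ is effective with support $D$. By (M), a finite sequence of divisorial contractions and flips for $K_Y+D$ leads to a model which is small over $X$. We push $D$, $\Delta$ and $G$ forward to each model. The pairs remain $\Q$-factorial and dlt, and the assumed relations between these divisors persist. We claim that no step changes the derived direct image of $\OO(G)$ on $X$.

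Consider one step $V\dashrightarrow V'$, with extremal contraction $\varphi:V\to Z$. Denote the divisors on $V$ by $D,\Delta,G$ and those on $V'$ by $D',\Delta',G'$. The pair $(V,D-\Delta)$ is log-canonical, and
\[ G-K_V-(D-\Delta)\sim_X-(1-\theta)(K_V+D) \]
is $\varphi$-ample. By (V), $R^i\varphi_*\OO_V(G)=0$ for $i>0$.

Suppose that $\varphi$ contracts a divisor $S$, so that $V'=Z$. Write
\[ K_V+D=\varphi^*(K_{V'}+D')+cS,\qquad \Delta=\varphi^*\Delta'+c'S. \]
Then $c>0$, because $K_V+D$ and $S$ are both negative on the contracted ray. Also $c'\leq1$, because $\Delta\leq D$ and $\Delta'\geq0$. Hence
\[ G=\varphi^*G'+(\theta c-c')S,\qquad \theta c-c'>-1. \]
If $f$ is a local section of $\OO_{V'}(G')$, then the coefficient of $S$ in ${\rm div}(f)+G$ is an integer greater than $-1$. So $\varphi_*\OO_V(G)=\OO_{V'}(G')$, and the claim holds for this step.

Suppose that $\varphi$ is small, with flip $\varphi':V'\to Z$. Both $\varphi_*\OO_V(G)$ and $\varphi'_*\OO_{V'}(G')$ equal $\OO_Z(\varphi_*G)$. It remains to treat the higher direct images under $\varphi'$. Choose a Cartier divisor $A$ on $Z$ such that $\varphi^*A-(K_V+D)$ is ample. Let $H$ be a general effective $\Q$-divisor in this ample class, so that $(V,D+H)$ is log-canonical. Since $K_V+D+H\sim_\Q\varphi^*A$, the strict transform $(V',D'+H')$ has the same discrepancies, and $K_{V'}+D'+H'$ is trivial over $Z$. So $(V',\Theta')$ is log-canonical for $\Theta':=D'-\Delta'+H'$. Over $Z$, the divisor $G'-K_{V'}-\Theta'$ is equivalent to $\theta(K_{V'}+D')$, which is $\varphi'$-ample. By (V), $R^i\varphi'_*\OO_{V'}(G')=0$ for $i>0$. The claim is proved.

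On the last model $V$ we have $D=\Delta=0$ and $G\sim_X0\sim_XK_V$. The higher direct images of $\OO_V(G)$ on $X$ vanish by (V). The direct image is $\OO_X(\rho_*G)$ because $V\to X$ is small.
\end{proof}

\begin{coro}\label{const}
Let $P=(x,y)$ with $rx\notin\Z$. Then $\rho_*\Phi_P$ does not depend on $\ep$. In particular, $\rho_*\Phi_P^{[0]}=[X]$, and $\lambda_k(P)=0$ for $k\neq n$.
\end{coro}

\begin{proof}
Put $h:=rx$, and let $\theta:=\{h\}\in(0,1)$ be its fractional part. Let $I_h:=\{i\in I: hb_i\in\Z\}$ and $u_i:=\xi^{m_i}e^{-b_i\ep}$. By definition,
\[ \Phi_P={\rm td}(Y)\exp\big(\theta(K_Y+D)-\{hB\}\big)\prod_{i\in I_h}\frac{1-u_ie^{-D_i}}{1-u_i}. \]
For $J\subset I_h$ consider the integral divisor
\[ G_J:=\lfloor hB\rfloor-\lfloor h\rfloor(K_Y+D)-\sum_{j\in J}D_j . \]
The equality $K_Y+D=\rho^*K_X+B$ gives
\[ G_J+h\rho^*K_X=\theta(K_Y+D)-\Big(\{hB\}+\sum_{j\in J}D_j\Big). \]
The divisor in the last bracket lies between $0$ and $D$. By \ref{van}, $R\rho_*\OO_Y(G_J)=\OO_X(-\lfloor h\rfloor K_X)$ for every $J\subset I_h$. By the Riemann--Roch theorem for singular varieties \cite[Theorem 18.3]{F}, the class $\tau:=\rho_*({\rm td}(Y)e^{G_J})$ is therefore independent of $J$. We conclude that
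\[ \rho_*\Phi_P=e^{hK_X}\,\tau\cdot\frac{\sum_{J\subset I_h}\prod_{j\in J}(-u_j)}{\prod_{i\in I_h}(1-u_i)}=e^{hK_X}\,\tau . \]
\end{proof}

\section{The identities of level $N$}

\begin{theo}\label{main}
Let $X$ be an $n$-dimensional projective variety of index $r$ with at worst log-terminal singularities.

{\rm (i)} $\lambda_0(1)=e_\st(X)$, $\lambda_1(1)=0$ and $\lambda_2(1)=\frac1{12}c_\st^{1,n-1}(X)$.

{\rm (ii)} Let $N>1$ be coprime to $r$. If $n\geq2$, then $\lambda_0(\xi)=\lambda_1(\xi)=0$ for every $\xi$ of order $N$. If $n\geq3$, then moreover
\[ \sum_{\xi\ {\rm of\ order}\ N}\lambda_2(\xi)=0. \]

{\rm (iii)} If $n\geq3$ and $N$ is any positive integer not dividing $r$, then
\[ \sum_{P=(x,y)\in{\cal P}_N,\ rx\in\Z}\lambda_2(P)=0. \]
\end{theo}

\begin{proof}
(i) For $N=1$, adjunction gives
\[ C_1=\prod_k\Big(1+\frac{\gamma_k}\ep\Big)\prod_i\frac{1+D_i/(b_i\ep)}{1+D_i/\ep}
=\sum_{J\subset I}\sum_{k\geq0}\frac{c_k(D_J)}{\ep^{k+|J|}}\prod_{j\in J}\Big(\frac1{b_j}-1\Big), \]
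where the classes $c_k(D_J)$ are pushed forward to $Y$. Now integrate the three formulas of \ref{low} and apply \ref{hrr}.

(iii) Let $n\geq2$ and suppose that $N$ does not divide $r$. Applying \ref{const} to the point $(1/N,0)$, we get $\rho_*C_N=[X]$. Hence $\lambda_0(P)=0$ for all $P\in{\cal P}_N$, and $\int_Y\rho^*c_1(X)\,C_N=0$. By \ref{low}(iii),
\[ \sum_{P\in{\cal P}_N}\lambda_2(P)=0. \]
If $n\geq3$, the terms with $rx\notin\Z$ vanish by \ref{const}.

(ii) If $N$ is coprime to $r$, then for $P\in{\cal P}_N$ the condition $rx\in\Z$ means $x=0$. So the statements on $\lambda_0$ and $\lambda_2$ follow from the preceding paragraph and \ref{hrr}.

By \ref{low}(ii), $\lambda_1(P)$ is a linear combination of the numbers $g_1(rP)$ and $g_1(m_iP)$, with rational coefficients independent of $P\in{\cal P}_N$. So \ref{sums} gives
\[ \sum_{P\in{\cal P}_N}\lambda_1(P)^2=0. \]
The terms with $x\neq0$ vanish by \ref{const}. For $x=0$ all numbers $g_1(aP)$ are purely imaginary, so that $\lambda_1(P)^2\leq0$. Therefore every term is zero.
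\end{proof}

\begin{rem}
{\rm Part (i) is Theorem \ref{bat}. Indeed, for $u=e^{-\ep}$ it says that
\[ u^{-n/2}E_\st(X;u,1)=e_\st(X)+\Big(\frac n{24}e_\st(X)+\frac1{12}c_\st^{1,n-1}(X)\Big)\ep^2+\cdots . \]
The terms of (iii) with $x=j/r$ are Laurent coefficients of a version of $F_X$ twisted by the $\Q$-divisor $-\{jB\}$. For the divisors $N$ of $r$, the identity of level $N$ is the integral of \ref{low}(iii).}
\end{rem}

\begin{coro}\label{poles}
Let $n\geq3$, and let $\xi$ be a root of unity of order $N>1$ coprime to $r$. The order of the pole of $E_\st(X;u,1)$ at $t=\xi$ is at most $n-2$. It is at most $n-3$ if $N\in\{3,4,6\}$, and at most $n-4$ if $N=2$.
\end{coro}

\begin{proof}
The first bound is contained in \ref{main}(ii). For $N\in\{2,3,4,6\}$ the only roots of order $N$ are $\xi^{\pm1}$. So \ref{main}(ii) and (\ref{parity}) give $\lambda_2(\xi)=0$. Finally, $\lambda_3(-1)=0$ by (\ref{parity}).
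\end{proof}

For smooth $X$ the number $E(X;-1,1)$ is the signature. Sch\"urmann and Yokura \cite{SY} point out that its stringy version does not exist in general. From \ref{main} and \ref{poles} we obtain:

\begin{coro}\label{sign}
If $r$ is odd and $n\leq4$, then the stringy signature, that is, the value of $E_\st(X;u,1)$ at $t=-1$, is finite.
\end{coro}

\begin{rem}
{\rm Coprimality is needed in \ref{main}(ii). Let the only singularity of a threefold $X$ be the quotient of the cone $z_1^2+\dots+z_4^2=0$ by the simultaneous change of sign of $z_1,z_2,z_3$. Here $r=2$. Blow up the vertex of the cone, pass to the quotient, and blow up the resulting conic of $A_1$-points. This gives $D_1\cong\PP^2$ with $b_1=2$ and a ruled surface $D_2$ with $b_2=3/2$, which meet along the conic. It follows that $E_\st(X;u,1)-u^2/(1+u)$ is regular at $t=\pm i$. Hence $\lambda_2(i)=\lambda_2(-i)=1/8$.

Log-terminality is needed as well, although the proof of \ref{main}(i) works whenever all $b_i$ are nonzero. The cone over a smooth sextic surface $S\subset\PP^3$ has a resolution with $D=S$ and $b_1=-2$. Since $S$ has signature $-64$, formula (\ref{FX}) gives $\lambda_2(-1)\neq0$.}
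\end{rem}

\section{Completeness of the identities}

From now on $r=1$, so that $t=u$. We construct varieties with prescribed poles.

For a smooth variety $V$, let $\mu$ be the motivic measure on its arc space $J_\infty V$, specialized to $\Z((u^{-1}))$. It is normalized so that the arcs with origin in $S\subset V$ have measure $E(S;u,1)$, where $E$ is the Hodge--Deligne polynomial. We use two facts from \cite{B1,DL}. First, $E_\st(X;u,1)=\int_{J_\infty Y}u^{-\ord K_{Y/X}}d\mu$. Second, a proper birational morphism $Y\to V$ of smooth varieties transforms $u^{-\ord K_{Y/V}}d\mu$ into $d\mu$.

For a polynomial $f$ in $d$ variables put
\[ M_j(f):=\int_{J_\infty\C^d}(\ord f)^j\,d\mu . \]
These are derivatives of the Hodge zeta function of $f$. A related link between zeta functions and stringy $E$-functions, with computations for Brieskorn polynomials, is due to Schepers and Veys \cite{SV}.

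\begin{prop}\label{constr}
Suppose that the origin is the only singular point of the hypersurface $f=0$ in $\C^d$. For each $j\geq1$ there is a projective variety $X(f,j)$ of dimension $d+j$ with Gorenstein canonical singularities such that
\[ E_\st(X(f,j);u,1)-\sum_{i=0}^j\binom ji(u+1)^{j-i}(u-1)^iM_i(f) \]
is a rational function without poles in $\C\setminus\{0,1\}$.
\end{prop}

\begin{proof}
By finite determinacy and Bertini's theorem, there is a hypersurface $H\subset\PP^d$ with a single singular point, where it is formally isomorphic to $f=0$. Let $X=X(f,j)$ be the fibre product over $\PP^d$ of $j$ copies of the blow-up of $\PP^d\times\PP^1$ along $H\times\{0\}$.

This blow-up is a flat family of nodal curves over $\PP^d$, smooth over the complement of $H$. So $X$ is an irreducible local complete intersection which is regular in codimension one. In particular it is normal and Gorenstein.

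There is a birational morphism $X\to V:=\PP^d\times(\PP^1)^j$. Let $Z_i\subset V$ be the zero divisor of the coordinate on the $i$-th factor $\PP^1$. Then $K_{X/V}$ is the sum of the Cartier divisors defined by the ideals of $H\cap Z_i$, $1\leq i\leq j$. Thus the log discrepancies of a divisorial valuation $w$ satisfy
\[ A_X(w)=A_V(w)-\sum_i\min\{w(H),w(Z_i)\}. \]
We have $A_V(w)\geq\sum_iw(Z_i)$. Equality can hold only if the centre of $w$ is an intersection of some of the $Z_i$, and then $w(H)=0$. So $A_X(w)>0$ in all cases, and the Gorenstein variety $X$ is canonical.

By the two facts recalled above,
\[ E_\st(X;u,1)=\int_{J_\infty V}u^{\sum_i\min\{\ord H,\,\ord Z_i\}}d\mu . \]
For a fixed value $e$ of $\ord H$, each factor $\PP^1$ contributes $u+1+e(u-1)$. Hence
\[ E_\st(X;u,1)=\int_{J_\infty\PP^d}\big(u+1+(u-1)\ord H\big)^jd\mu . \]
Compare this with the same integral for $f$ on $\C^d$. The arcs through the singular point give equal contributions. The other arcs contribute polynomial multiples of $1$ and of the series $\sum_{e\geq1}e^iu^{-e}$, which have no poles outside $u=1$.
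\end{proof}

\begin{prop}\label{lead}
Let $\zeta$ be a root of unity of order $N>1$, and let $X=X(f,j)$ with $f$ as below. Then all poles of $F_X$ are $N$-th roots of unity, and the pole at $\zeta$ has order at most $j$. The coefficient of $\ep^{-j}$ in $F_X(\zeta e^{-\ep})$ is a nonzero rational multiple of

{\rm (i)} $\omega(\zeta)-\omega(\eta)$, if $f=z_1^a+z_2^b$ with coprime $a,b\geq2$ and $a+b=N$, where $\eta$ is the $N$-th root of unity with $\eta^b=\zeta$;

{\rm (ii)} $\frac{1+\zeta}{1-\zeta}\,\omega(\zeta)$, if $f=z_1^{2k}+z_2^{2k}+z_3^2$ with $k=N-2\geq1$;

{\rm (iii)} $1$, if $f=z_1^2+z_2^2+z_3^2+z_4^2$ and $N=2$.
\end{prop}

\begin{proof}
Let $f=\sum_{i=1}^dz_i^{q_i}$, and put
\[ \delta:={\rm lcm}(q_i),\quad \nu:=\sum_i\delta/q_i,\quad s(e):=\sum_i\lceil e/q_i\rceil,\quad S_e:=\{i: q_i\mid e\}. \]
Let $V_e\subset\C^{S_e}\setminus\{0\}$ be the smooth hypersurface $\sum_{i\in S_e}z_i^{q_i}=0$.

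The arcs with $\min_i(q_i\ord z_i)\geq e$ have measure $u^{d-s(e)}$. For $l\geq1$, the arcs for which this minimum equals $e$ and $\ord f\geq e+l$ have measure $E(V_e;u,1)\,u^{d-|S_e|-s(e)+1-l}$. Since $s(e+\delta)=s(e)+\nu$, we obtain $M_1=A(u)/(1-u^{-\nu})$, where
\[ A(u)=\sum_{e=1}^\delta u^{d-s(e)}+\frac u{u-1}\sum_{e=0}^{\delta-1}E(V_e;u,1)\,u^{d-|S_e|-s(e)} . \]
The same periodicity gives
\[ (1-u^{-\nu})M_j=O_j+u^{-\nu}\sum_{i<j}\binom ji\delta^{j-i}M_i . \]
Here $O_j$ is the integral of $(\ord f)^j$ over the arcs for which the minimum is less than $\delta$. By the above measures, $O_j$ has no poles in $\C\setminus\{0,1\}$.

In cases (i) and (ii) we have $\nu=N$. By induction, $(1-u^{-N})^jM_j$ has no poles in $\C\setminus\{0,1\}$ and takes the value $j!\,\delta^{j-1}A(\zeta)$ at $\zeta$. By \ref{constr}, the statements on the poles hold, and the required coefficient is
\[ j!\,\delta^{j-1}N^{-j}\,\frac{A(\zeta)}{(1-\zeta)^d}. \]
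In both cases $V_e$ is empty for $0<e<\delta$.

(i) Here $V_0\cong\C^*$. Let $0=p_0<p_1<\dots<p_{N-1}=ab$ be the multiples of $a$ or $b$ in $[0,ab]$. Then $s(e)=i+1$ for $p_{i-1}<e\leq p_i$. Summation by parts gives
\[ A(\zeta)=\zeta+\sum_{i=1}^{N-1}(p_i-p_{i-1})\zeta^{1-i}=\zeta+ab\,\zeta+(\zeta-1)\sum_{i=0}^{N-1}p_i\zeta^{-i}. \]
Let $\phi$ be the $N$-periodic function with $\phi(l)=al/N$ for $0\leq l\leq b$ and $\phi(-l)=bl/N$ for $0\leq l\leq a$. If $p_i=ka$, then $0\leq kN-bi\leq b$. If $p_i=kb$, then $0\leq kN-ai\leq a$. In either case it follows that
\[ p_i=\frac{ab}N\,i+\phi(-bi). \]
The second difference of $\phi$ on $\Z/N$ is $1$ at $0$, is $-1$ at $b$, and vanishes elsewhere. So $\sum_{l\in\Z/N}\phi(l)\eta^l=(1-\zeta)\omega(\eta)$. Since $\zeta^{-i}=\eta^{-bi}$, we get
\[ \sum_{i=0}^{N-1}p_i\zeta^{-i}=\frac{ab\,\zeta}{1-\zeta}+(1-\zeta)\omega(\eta). \]
Therefore $A(\zeta)=(1-\zeta)^2(\omega(\zeta)-\omega(\eta))$.

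(ii) Here $V_0$ is a $\C^*$-bundle over a curve of genus $k-1$, so that $E(V_0;u,1)=(2-k)(u^2-1)$. Moreover, $s(e)=2+\lceil e/2\rceil$ for $0<e\leq2k$. Using $\zeta^{k+2}=1$, we obtain
\[ A(\zeta)=2\sum_{i=0}^{k-1}\zeta^{-i}+(2-k)\zeta(1+\zeta)=-k\,\zeta(1+\zeta). \]

(iii) Here $\delta=2$, $\nu=4$ and $E(V_0;u,1)=(u-1)(u+1)^2$. Summing the above measures, one finds
\[ \int_{J_\infty\C^4}T^{\ord f}d\mu=\frac{u^4(u-1)(u^2-1)}{(u-T)(u^2-T)}. \]
Apply $(T\,d/dT)^j$ and put $T=1$. We see that $M_j$ has no finite poles except $u=\pm1$, and that the pole at $-1$ has order exactly $j$. Now use \ref{constr}.
\end{proof}

\begin{prop}\label{basis}
Let $N\geq3$. The conjugates of $\omega(e^{2\pi i/N})$ form a $\Q$-basis of the maximal real subfield of $\Q(e^{2\pi i/N})$.
\end{prop}

\begin{proof}
This is classical. One has
\[ \omega(e^{2\pi ik/N})=-\frac1{4\sin^2(\pi k/N)}=-\frac{N^2}{4\pi^2}\sum_{l\equiv k\ ({\rm mod}\ N)}\frac1{l^2}. \]
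For an even Dirichlet character $\chi$ modulo $N$, the sum $\sum_k\chi(k)\omega(e^{2\pi ik/N})$ is thus a nonzero multiple of $L(2,\chi)\neq0$. So our number has a nonzero component for every character of the Galois group of the real subfield.
\end{proof}

\begin{theo}\label{complete}
Let $n\geq3$, and let $X$ run over all $n$-dimensional projective varieties with at worst Gorenstein canonical singularities. The $\Q$-span of the functions $F_X$ consists exactly of those $F\in\Q(u)$ which satisfy the following conditions:

{\rm (i)} $F(u^{-1})=(-1)^nF(u)$;

{\rm (ii)} all poles of $F$ on $\PP^1$ are roots of unity, of order at most $n$ at $u=1$ and at most $n-2$ elsewhere;

{\rm (iii)} for every $N>1$, the coefficients of $\ep^{2-n}$ in $F(\zeta e^{-\ep})$ add up to zero as $\zeta$ runs over the roots of unity of order $N$.
\end{theo}

\begin{proof}
The functions $F_X$ satisfy these conditions by (\ref{FX}), (\ref{parity}) and \ref{main}.

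Conversely, let $F$ satisfy them, and suppose that $F$ has a pole other than $1$. Among these poles choose a root of unity $\zeta$ with the largest multiplicative order $N$. Write $F(\zeta e^{-\ep})=c\,\ep^{-j}+\cdots$ with $0\neq c\in\Q(\zeta)$, and put $w:=n-j\geq2$. Condition (i) gives $\bar c=(-1)^wc$.

We shall realize $c$ as a rational combination of the coefficients of $\ep^{-j}$ of $n$-dimensional products of the varieties in \ref{lead} with projective spaces. Note that $F_{X\times V}=F_XF_V$ for smooth $V$. There are three cases.

If $w=2$, then $c$ is real, and it has trace zero by (iii). In particular $N\neq2$. By \ref{basis}, $c$ is a rational combination of the differences $\omega(\zeta)-\omega(\eta)$, where $\eta\neq\zeta^{\pm1}$ has order $N$. All of these occur in \ref{lead}(i).

If $w\geq3$ and $N\geq3$, put $\kappa:=F_{\PP^1}(\zeta)=(1+\zeta)/(1-\zeta)$. This number is nonzero and purely imaginary, so $c/\kappa^{w-2}$ is real. Multiplying the varieties of \ref{lead}(i) by $(\PP^1)^{w-2}$, we realize the numbers $\kappa^{w-2}(\omega(\zeta)-\omega(\eta))$. Multiplying the variety of \ref{lead}(ii) by $(\PP^1)^{w-3}$, we realize $\kappa^{w-2}\omega(\zeta)$. By \ref{basis}, $c$ lies in the span of these numbers.

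If $w\geq3$ and $N=2$, then $c$ is rational, so $w$ is even. We multiply the variety of \ref{lead}(iii) by $(\PP^2)^{(w-4)/2}$ and use $F_{\PP^2}(-1)=1/4$.

Subtract the corresponding combination of functions $F_X$ from $F$. This preserves (i)--(iii) and lowers the order of the pole at $\zeta$, hence at all its conjugates. New poles can appear only at roots of unity whose order is a proper divisor of $N$. After finitely many such steps we may assume that $F=R(u)/(1-u)^n$, where $R$ is a polynomial with $u^nR(u^{-1})=R(u)$. The space of these polynomials has the basis
\[ (1+u)^{n-2i}(1+u+u^2)^i=E\big((\PP^1)^{n-2i}\times(\PP^2)^i;u,1\big),\qquad 0\leq i\leq n/2 . \]
\end{proof}

\begin{coro}
For every $N>1$, each positive bound in \ref{poles} is attained by a Gorenstein variety. In particular, \ref{sign} fails in every dimension $n\geq5$.
\end{coro}

\begin{proof}
For $N\notin\{2,3,4,6\}$ there is a root $\eta\neq\zeta^{\pm1}$ of order $N$, and we use \ref{lead}(i) with $j=n-2$. For $N\in\{3,4,6\}$ use \ref{lead}(ii) with $j=n-3$. For $N=2$ use \ref{lead}(iii) with $j=n-4$.
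\end{proof}

\section{Modular forms}

We end with an interpretation which was not used in the proofs. The series $\Psi_P$ are the limits for $\tau\to i\infty$ of the theta quotients in the elliptic class of \cite{BL}, suitably normalized and expanded at the torsion point $x\tau+y$. One should therefore think of the numbers $\lambda_k(P)$, $P\in{\cal P}_N$, as the constant terms at the cusps of a quasimodular form of weight $k$ and level $N$. The constant terms of modular forms are subject to linear relations in weights $0$, $1$ and $2$. In higher weights, Eisenstein series realize all values of the correct parity. This agrees with Theorems \ref{main} and \ref{complete}.

Two questions remain open here. We have not determined the span of the functions $F_X$ for varieties of index $r>1$, nor the span of the two-variable functions $E_\st(X;u,v)$. It would also be interesting to know whether the identities with $N>1$ have a meaning for the Virasoro operators conjectured in \cite{B2}, where the identity with $N=1$ corresponds to the relation $[L_1,L_{-1}]=2L_0$.

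\end{document}
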